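\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand\BBC{{\mathbb C}}
\newcommand\BBI{{\mathbb I}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBS{{\mathbb S}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\FS{{\mathfrak S}}
\newcommand\BD{{\mathbf D}}
\newcommand\BE{{\mathbf E}}
\newcommand\US{{\mathrm S}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Null{\operatorname{Null}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The topological complexity of finding one root]
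{Invariants of the braid arrangement and the topological complexity of finding one root of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_1(n)$ be the least number of branchings in an algorithm that approximates one root of a complex polynomial of degree $n$, and let $q(n)$ be the largest prime power dividing $n$. By work of Vassiliev, $\tau_1(n)\geq q(n)-1$, with equality if $n$ is a prime power. We show that for almost all $n$ this bound is not sharp: $\tau_1(n)\geq q(n)$ whenever $q(n)$ is odd and $n\geq 4q(n)$. The new obstruction comes from the invariants of Young subgroups in the rational cohomology of the complement of the braid arrangement. We then prove that $\tau_1(n)=q(n)$ for an explicit set of degrees of natural density $\log 2$. This determines $\tau_1(n)$ for more than $69\%$ of all $n$.
\end{abstract}

\maketitle
\tableofcontents

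\section{Introduction}

No root of a complex polynomial of degree $n\geq 2$ depends continuously on the coefficients, so an algorithm that approximates roots has to branch. Smale \cite{Sma87} called the least number of branchings the \emph{topological complexity} of the problem and bounded it from below by the Schwarz genus of a covering attached to the braid arrangement. There are two versions of the problem: one may ask for all roots, or for a single one.

For all roots, the relevant covering has $n!$ sheets. Vassiliev \cite{Vas88,Vas92} gave a lower bound for its genus at each prime. After partial results by De Concini, Procesi and Salvetti \cite{DPS04} and by Arone \cite{Aro05}, two recent preprints \cite{Gen26a,Gen26b} show that the best of these bounds is always attained.

Our subject is the problem of finding a single root. Write $\tau_1(n)$ for its topological complexity, let
\[
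F_n=\{z\in\BBC^n\mid z_i\neq z_j\text{ for }i\neq j\}
\]
be the complement of the braid arrangement, and let $g_1(n)$ be the genus of the $n$-sheeted covering $F_n/\FS_{n-1}\to F_n/\FS_n$. Vassiliev \cite{Vas88,Vas92} proved that $\tau_1(q)=g_1(q)-1=q-1$ for a prime power $q$. On replacing each root by a small cluster of roots, one obtains
\begin{equation}\label{eq:vassiliev}
\tau_1(n)\geq g_1(n)-1\geq q(n)-1,
\end{equation}
where $q(n)$ is the largest prime power dividing $n$. This is all that the Sylow subgroups of $\FS_n$ can detect, see Remark~\ref{rem:sylow}. In view of \cite{Gen26a,Gen26b} one might expect equality in \eqref{eq:vassiliev}. However, the usual reduction to Sylow subgroups works in the stable range, where the genus exceeds half the dimension, and $q(n)$ is typically far smaller than $n/2$.

It turns out that equality almost never holds. In Theorem~\ref{thm:lower} we prove
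\[
\tau_1(n)\geq q(n)\qquad\text{if $q(n)$ is odd and $n\geq 4q(n)$}.
\]
These conditions hold on a set of density one. For most degrees the improved bound is the exact answer. If $q$ is a power of a prime $p$, then Theorem~\ref{thm:exact} gives
\[
\tau_1(qr)=g_1(qr)-1=q\qquad\text{for}\quad 4\leq r<p/2\quad\text{and}\quad r\log_2(4q)\leq q .
\]
The integers $qr$ of this form have density $\log 2=0.693\ldots$, see Corollary~\ref{cor:density}. We know of no earlier determination of $\tau_1(n)$ for any $n$ that is not a prime power. We do not determine $\tau_1(n)$ for every $n$; the remaining cases are described in Remark~\ref{rem:open}.

The lower bound rests on the method by which Giordani, R\"ohrle and Schmitt \cite{GRS25}, following Douglass, Pfeiffer and R\"ohrle \cite{DPR}, compute invariants in the cohomology of the complement of a reflection arrangement. One decomposes the cohomology over the orbits in the intersection lattice and finds that very few orbits carry invariants. In Section~\ref{sec:invariants} we apply this to the pointwise stabilizer in $\FS_n$ of a small set. We deduce that an invariant class which annihilates all its $\FS_n$-translates is divisible by the invariant class of degree one. In Section~\ref{sec:lower} we show that a cover by $q(n)$ open sets would produce classes contradicting this.

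The upper bound needs other tools. In Section~\ref{sec:approx} we turn it into a section problem and solve that problem stably by a transfer. Working one prime at a time in this way goes back to \"Ozaydin \cite{Oza87}; for stable Euler classes see Klein and Williams \cite{KW07}, and for the $n!$-sheeted covering see \cite{Gen26a,Gen26b}. The new step, in Section~\ref{sec:lifting}, is that one additional open set suffices to lift a stable solution through the first $p-1$ stages of the $p$-local Goodwillie tower. The primes are assembled in Section~\ref{sec:exact}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $\FS_U$ for the symmetric group of a set $U$. The $m$-fold join of a space $X$ is $X^{*m}$. If $X$ is not empty, then $X^{*m}$ is $(m-2)$-connected.

\subsection{Genus and topological complexity}

The \emph{genus} of a covering is the least number of open sets that cover the base and admit sections. By Schwarz's criterion \cite{Sch66}, $g_1(n)\leq m$ if and only if there is an $\FS_n$-equivariant map $F_n\to[n]^{*m}$.

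We identify monic polynomials of degree $n$ with points of $\BBC^n$. Let $Q$ be the polydisc of those whose coefficients have modulus at most $1$. As in \cite{Sma87}, an \emph{algorithm} is a finite rooted tree. Its input consists of the real and imaginary parts of the coefficients, and each inner node either performs a rational operation or branches in two according to an inequality. Let $\tau_1(n,\varepsilon)$ be the least number of branching nodes in an algorithm that returns, for each $f\in Q$, a point at distance less than $\varepsilon$ from a root of $f$. Put $\tau_1(n)=\sup_{\varepsilon>0}\tau_1(n,\varepsilon)$. The following arguments are due to Smale and Vassiliev.

\begin{lemma}\label{lem:algorithms}
\begin{enumerate}[(1)]
\item We have $\tau_1(n)\geq g_1(n)-1$.
\item Suppose that $Q$ is covered by $m$ open sets, each with a continuous function whose value at $f$ is within $\varepsilon/2$ of a root of $f$. Then $\tau_1(n,\varepsilon)\leq m-1$.
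\end{enumerate}
\end{lemma}

\begin{proof}
The space $F_n/\FS_n$ has a compact deformation retract $B$, and after scaling the roots we have $B\subseteq Q$. Let $\varepsilon$ be less than half the least distance between two roots of a polynomial in $B$. The root nearest to the output at a given leaf defines a section near the inputs in $B$ that reach this leaf. A tree with $b$ branchings has $b+1$ leaves, whence (1).

For (2), shrink the open sets $U_i$ to compact sets $C_i\subseteq C_i'\subseteq U_i$ such that the $C_i$ cover $Q$ and $C_i'$ is a neighbourhood of $C_i$. By the Weierstrass theorem there are real polynomials $h_i$ that are positive on $C_i$ and negative on $Q\setminus C_i'$. Test $h_1>0,\dots,h_{m-1}>0$ in turn, and let $i$ be the first success, or $i=m$ if there is none. Return a polynomial approximation on $C_i'$ of the $i$th function.
\end{proof}

\subsection{The cohomology of the braid arrangement}

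For a finite set $U$, let $F_U$ be the space of injections $U\to\BBC$ and put $A(U)=H^*(F_U;\BBQ)$ and $A(n)=A([n])$. This is the Orlik--Solomon algebra of the braid arrangement \cite{OT92}. It is generated by the classes $\omega_{ij}=\omega_{ji}$ obtained by pulling back the generator of $H^1(\BBC^\times)$ along $z_i-z_j$. Brieskorn's Lemma gives a decomposition
\begin{equation}\label{eq:brieskorn}
A(U)=\bigoplus_\pi A_\pi,\qquad A_\pi=\bigotimes_{B\in\pi}A^{|B|-1}(B),
\end{equation}
over the set partitions $\pi$ of $U$, and $gA_\pi=A_{g\pi}$ for $g\in\FS_U$. The \emph{support} of $\pi$ is the union of its blocks with at least two elements. Let $\omega_U$ be the sum of the $\omega_{ij}$ over all unordered pairs in $U$, and $\omega=\omega_{[n]}$. By a theorem of Arnold and Brieskorn \cite{Bri73},
\begin{equation}\label{eq:invariants}
A(U)^{\FS_U}=\BBQ\,1+\BBQ\,\omega_U .
\end{equation}

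Let $U,U'\subseteq[n]$ be disjoint. Placing two configurations in disjoint discs, and the other points at fixed positions outside, gives a map $F_U\times F_{U'}\to F_n$. The induced \emph{restriction} $A(n)\to A(U)\otimes A(U')$ sends $\omega_{ij}$ to the class of the same name if $\{i,j\}$ lies in $U$ or in $U'$, and to zero otherwise. For $U'=\emptyset$ it is the projection onto the summands $A_\pi$ with support in $U$.

\section{Invariants of Young subgroups}\label{sec:invariants}

We first determine which orbits of partitions can carry invariants, as is done for the full reflection group in \cite[\S 3.2, \S 5]{GRS25}.

\begin{lemma}\label{lem:support}
Let $I\subseteq U\subseteq[n]$ with $|U\setminus I|=k+1$. For $i\leq k$, restriction is an isomorphism
\[
A^i(n)^{\FS_{[n]\setminus I}}\longrightarrow A^i(U)^{\FS_{U\setminus I}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:brieskorn}, the left hand side is the direct sum of the spaces $A_\pi^{N_\pi}$. Here $\pi$ runs over representatives of the $\FS_{[n]\setminus I}$-orbits of partitions with $\sum_{B\in\pi}(|B|-1)=i$, and $N_\pi$ is the stabilizer of $\pi$.

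Suppose that $A_\pi^{N_\pi}\neq0$. If a block $B$ is disjoint from $I$, then $\FS_B\leq N_\pi$, so $|B|\leq2$ by \eqref{eq:invariants}. There is at most one such block of size two, because exchanging two of them acts on $A_\pi$ as $-1$. A block $B$ that meets $I$ has at most $|B|-1$ elements outside $I$. So the support of $\pi$ has at most $i+1$ elements outside $I$, and we may choose the representative $\pi$ with support in $U$.

Two partitions with support in $U$ are conjugate under $\FS_{[n]\setminus I}$ if and only if they are conjugate under $\FS_{U\setminus I}$. Moreover, the stabilizers of $\pi$ in these two groups induce the same permutations of its support, so they have the same invariants in $A_\pi$. The claim follows.
\end{proof}

\begin{prop}\label{prop:squarezero}
Let $k\geq1$ and $I\subseteq[n]$ with $n\geq2(|I|+k+1)$. Suppose that $v\in A^k(n)$ is fixed by $\FS_{[n]\setminus I}$ and that $v\cdot gv=0$ for all $g\in\FS_n$. Then $v\in\omega A(n)$.
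\end{prop}

\begin{proof}
Choose disjoint sets $U\supseteq I$ and $U'$ of size $|I|+k+1$, and an involution $g\in\FS_n$ that exchanges them. As $v$ is fixed by $\FS_{U'}$, its restriction to $A(U)\otimes A(U')$ has the form
\[
a\otimes1+b\otimes\omega_{U'},\qquad a\in A^k(U),\quad b\in A^{k-1}(U),
\]
by \eqref{eq:invariants}. Both $a$ and $b$ are fixed by $\FS_{U\setminus I}$. The restriction of $gv$ is $1\otimes ga\pm\omega_U\otimes gb$. In bidegree $(k,k)$ the equation $v\cdot gv=0$ reads
\[
a\otimes ga=\pm(\omega_Ub)\otimes g(\omega_Ub).
\]
Hence $a=\lambda\omega_Ub$ for some $\lambda\in\BBQ$. By Lemma~\ref{lem:support}, $b$ is the restriction of an $\FS_{[n]\setminus I}$-invariant class $\tilde b$. The invariant class $v-\lambda\omega\tilde b$ restricts to zero in $A^k(U)$, so it vanishes by the same lemma.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $q>1$ is a power of an odd prime $p$, and $P$ is a Sylow $p$-subgroup of $\FS_q$. Note that $P$ is transitive on $[q]$. Let $W$ be the quotient of the permutation representation $\BBR^q$ by the diagonal. We use two facts proved by Blagojevi\'c and Ziegler \cite[Thm.~1.2, \S 3]{BZ14}: the space $F_q$ has a free $\FS_q$-complex of dimension $q-1$ as an equivariant deformation retract, and there is no $\FS_q$-map from $F_q$ to the unit sphere of $W$. The underlying Euler class computation goes back to \cite{Vas88}.

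\begin{lemma}\label{lem:degree}
Every $P$-map $\chi\colon F_q\to[q]^{*q}$ is non-zero on $H^{q-1}(-;\BBQ)$.
\end{lemma}

\begin{proof}
Put $N=q-1=\dim W$. The twisted Euler class of $W$ on $F_q/\FS_q$ is the only obstruction to an equivariant map from $F_q$ to the unit sphere, so it is not zero. A Sylow $\ell$-subgroup with $\ell\neq p$ is intransitive and thus fixes a non-zero vector of $W$, so the Euler class vanishes on the corresponding covering. The indices of the Sylow subgroups have no common factor. By transfer, the Euler class $e_W\in H^N(F_q/P;\BBZ)$ is therefore not zero. The coefficients are now untwisted, since $|P|$ is odd.

Consider the $P$-map $[q]^{*q}\to W$ that sends a vertex $j$, in any factor, to the $j$th basis vector and is affine on simplices. Its zeros are the barycentres of the facets $(j_1,\dots,j_q)$ with pairwise distinct entries, and it is a local homeomorphism at each of them. So the Euler class of $W$ in the Borel cohomology $H^N_P([q]^{*q};\BBZ)$ is a sum of classes supported at these points. As a $P$-set, the set of zeros is induced from the set of zeros with $j_1=1$, on which the stabilizer $P_1$ of $1$ acts. Hence this Euler class is the transfer of a class $c\in H^N_{P_1}([q]^{*q};\BBZ)$. Then $e_W$ is the transfer of $\chi^*c\in H^N(F_q/P_1;\BBZ)$, and so $\chi^*c\neq0$.

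As $N$ is the top dimension of a free model for $F_q$, the group $H^N(F_q/P_1;\BBZ)$ is isomorphic to the coinvariants $H^N(F_q;\BBZ)_{P_1}$. The free abelian group $H^N(F_q;\BBZ)$ has rank $N!$, and the products
\[
\omega_{1i_2}\omega_{i_2i_3}\cdots\omega_{i_{q-1}i_q},\qquad\{i_2,\dots,i_q\}=\{2,\dots,q\},
\]
form a basis. Indeed, up to sign they are dual to the tori on which $z_1=0$ and $|z_{i_t}|=t$ for $t\geq2$. The group $P_1$ permutes this basis freely, so the coinvariants are torsion free. Thus $\chi^*c$ is rationally non-zero, and so is its pullback to $F_q$. This pullback lies in $\chi^*H^N([q]^{*q};\BBQ)$.
\end{proof}

\begin{lemma}\label{lem:cable}
Let $n=qr$ with $r\geq2$, and let $P$ act on $[n]=[q]\times[r]$ through the first factor. There is a $P$-map $\psi\colon F_q\to F_n$ with $\psi^*\omega=0$.
\end{lemma}

\begin{proof}
Since $|P|$ is odd, no element of $P$ exchanges two points. So we can orient the edges of the complete graph on $[q]$ in a $P$-invariant way. For $z\in F_q$ put
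\[
\delta=\frac1{3r}\min_{i\neq j}|z_i-z_j|,\qquad
u_i=\prod_{j\,:\,i\to j}\left(\frac{z_i-z_j}{|z_i-z_j|}\right)^{-r^2},
\]
and let $\psi(z)$ have the coordinates
\[
z_{i,1}=z_i,\qquad z_{i,2}=z_i+\delta u_i,\qquad z_{i,t}=z_i+t\delta\quad(3\leq t\leq r).
\]
This is a $P$-map to $F_n$. For $i\neq j$, each of the $r^2$ pairs $\{(i,s),(j,t)\}$ contributes $\omega_{ij}$ to $\psi^*\omega$. The pair $\{(i,1),(i,2)\}$ contributes $-r^2\sum_{i\to j}\omega_{ij}$. For every other pair the difference of the two coordinates stays in an open half-plane, so it contributes nothing. The total is zero.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $q>1$ be an odd prime power dividing $n$, and suppose that $n\geq4q$. Then $g_1(n)\geq q+1$ and $\tau_1(n)\geq q$.
\end{theorem}

\begin{proof}
Suppose that $g_1(n)\leq q$, and let $\varphi\colon F_n\to[n]^{*q}$ be an $\FS_n$-map. The complex $[n]^{*q}$ has dimension $k=q-1$. Thus all products of classes of degree $k$ vanish, and $H^k([n]^{*q};\BBQ)$ is spanned by the classes dual to the facets. If $x$ is dual to the facet $(j_1,\dots,j_q)$, then $\varphi^*x$ satisfies the hypotheses of Proposition~\ref{prop:squarezero} with $I=\{j_1,\dots,j_q\}$. It follows that
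\[
\varphi^*H^k([n]^{*q};\BBQ)\subseteq\omega A(n).
\]
With $\psi$ as in Lemma~\ref{lem:cable}, the map $\varphi\psi$ is zero on $H^k(-;\BBQ)$. Composing it with the map $[n]^{*q}\to[q]^{*q}$ induced by the projection $[q]\times[r]\to[q]$ contradicts Lemma~\ref{lem:degree}. The bound for $\tau_1(n)$ follows from Lemma~\ref{lem:algorithms}.
\end{proof}

\begin{remark}\label{rem:sylow}
A Sylow $\ell$-subgroup $H\leq\FS_n$ has an orbit on $[n]$ whose size $s$ is the largest power of $\ell$ dividing $n$. Since $g_1(s)\leq s$, the pullback of our covering to $F_n/H$ has genus at most $q(n)$. So Theorem~\ref{thm:lower} shows that the genus of a finite covering can exceed that of all its pullbacks to Sylow subgroups. The first degree in which the theorem improves \eqref{eq:vassiliev} is $n=20$.
\end{remark}

\section{Approximate roots}\label{sec:approx}

An upper bound for $\tau_1(n)$ has to deal with multiple roots. We therefore replace the covering by a diagram of finite sets over all of $Q$.

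\subsection{The diagram of clusters}

Fix $\eta>0$. For $f\in Q$, let $E_f$ be the union of the open discs of radius $\eta$ about the roots of $f$. Let $T(f)$ be the set of components of $E_f$, and write $[w]_f$ for the component containing $w$. A compact subset of $E_f$ lies in $E_{f'}$ for all $f'$ near $f$. So for such $f'$ there is a surjection $T(f)\to T(f')$, which sends $[w]_f$ to $[w]_{f'}$ for each root $w$ of $f$. The sets $T(f)$ are the stalks of a sheaf on $Q$, whose sections are locally of the form $f\mapsto[w]_f$.

This sheaf is locally constant on each of the semialgebraic sets on which $|T(f)|$ is constant. Choose a finite triangulation of $Q$ compatible with these sets. The sheaf is then given by a functor $\sigma\mapsto T(\sigma)$ from the poset of closed simplices to non-empty finite sets, where $T(\sigma)$ is the stalk on the interior of $\sigma$. For $f\in\sigma$ there is a map $T(f)\to T(\sigma)$, and
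\begin{equation}\label{eq:locconst}
\text{the image of $[w]_f$ in $T(\sigma)$ is locally constant on }\{(f,w)\mid f\in\sigma,\ w\in E_f\}.
\end{equation}

A \emph{diagram} is a functor $X$ from this poset to spaces or to spectra. We write $\Gamma(X)$ for its homotopy limit and call the points of $\Gamma(X)$ \emph{sections}. For spaces, a section is a family of maps $\sigma\to X(\sigma)$ compatible with inclusions of faces. Since $\dim Q=2n$, induction over the skeleta shows that a diagram of $(2n-1)$-connected spaces has a section, and that an objectwise $(2n+1)$-connected map induces a bijection on $\pi_0\Gamma$.

\begin{lemma}\label{lem:cover}
If $T^{*m}$ has a section, then $\tau_1(n,4n\eta)\leq m-1$.
\end{lemma}

\begin{proof}
Write the section as $f\mapsto\sum_{i=1}^m\theta_i(f)t_i(f)$ with $t_i(f)\in T(f)$. The functions $\theta_i$ are continuous, and $t_i$ is a section of the sheaf over $U_i=\{\theta_i>0\}$. Locally $t_i(f)=[w]_f$ for a constant $w$. A partition of unity yields a continuous function on $U_i$ whose value at $f$ lies in the convex hull of the component $t_i(f)$. This convex hull contains a root and has diameter at most $2n\eta$. Now apply Lemma~\ref{lem:algorithms}.
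\end{proof}

\subsection{The stable Euler class}

Let $\BBS$ be the sphere spectrum. Let $\US X$ be the unreduced suspension of $X$, with points $[t,x]$ for $0\leq t\leq1$, based at the pole $t=0$. For a diagram $X$, the other pole defines the \emph{Euler class} in $\pi_0\Gamma(\Sigma^\infty\US X)$. Since $\US(X*Y)\simeq\US X\wedge\US Y$, the Euler class of a join is the product of the Euler classes. We write $\otimes$ for the smash product of spectra, put $\BBI=\Sigma^\infty\US T$, and let $e\colon\BBS\to\BBI$ be the Euler class of $T$.

\begin{lemma}\label{lem:transfer}
For $1\leq s\leq n$ we have $\binom ns e^s=0$ in $\pi_0\Gamma(\BBI^{\otimes s})$.
\end{lemma}

\begin{proof}
We begin with Vassiliev's cover in degree $s$. The monic polynomials of degree $s$ whose roots have exactly $i$ distinct real parts form a locally closed set, on which the lexicographically least root is continuous. Extending this function to a neighbourhood, we obtain an open cover $V_1,\dots,V_s$ of $\BBC^s$ and continuous functions $w_i$ on $V_i$ such that $w_i(g)$ is at distance less than $\eta/2$ from a root of $g$. Let $(\theta_i)$ be a subordinate partition of unity.

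Multiplication of polynomials $\BBC^s\times\BBC^{n-s}\to\BBC^n$ is proper and holomorphic, of degree $\binom ns$. Choose $\delta>0$ such that, whenever $f\in Q$ and $|f'-f|<\delta$, every root of $f'$ is within $\eta/2$ of a root of $f$. Let $\kappa$ be a self-map of degree one of $S^{2n}=\BBC^n\cup\{\infty\}$ which sends the complement of the open $\delta$-ball to $\infty$. Then
\[
c_f\colon S^{2n}\to S^{2n},\qquad c_f(g,h)=\kappa(gh-f),
\]
is a continuous family of based maps of degree $\binom ns$. If $c_f(g,h)\neq\infty$, then
\[
u(f,g)=\sum_i\theta_i(g)\,[w_i(g)]_f\in T(f)^{*s}
\]
is defined. By \eqref{eq:locconst}, the maps
\[
S^{2n}\longrightarrow S^{2n}\wedge\US(T(f)^{*s}),\qquad(g,h)\longmapsto c_f(g,h)\wedge[t,u(f,g)],
\]
for $0\leq t\leq1$, form a path of sections of $\Omega^{2n}\Sigma^{2n}\US(T^{*s})$. It starts at the zero section and ends at the product of the family $c_f$ with the pole $t=1$. As $Q$ is contractible, the end point represents $\binom nse^s$.
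\end{proof}

\section{Lifting stable sections}\label{sec:lifting}

In this section, functors and natural transformations are understood in the homotopy coherent sense. We write $X_R$ for the localization of a simply connected space or of a spectrum at a subring $R\subseteq\BBQ$.

\subsection{The Goodwillie tower}

We need the following facts on the Taylor tower $X\to\dots\to P_2X\to P_1X\to P_0X=*$ of the identity functor. See \cite[\S\S1--4]{Goo03}, and \cite[\S 6.1.2]{Lur17} for unbased spaces.

\begin{enumerate}[(G1)]
\item If $X$ is $c$-connected with $c\geq1$, then $X\to P_kX$ is $((k+1)c+1)$-connected. The functors $P_k$ preserve contractible spaces.
\item For $k\geq1$, the space $P_kX$ is naturally the homotopy fibre of a map from $P_{k-1}X$ to $\Omega^\infty\Sigma\BD_kX$, where
\[
\BD_kX=(\partial_k\otimes\BE(X)^{\otimes k})_{h\FS_k},\qquad
\BE(X)=\operatorname{fib}(\Sigma^\infty X_+\to\BBS)\simeq\Sigma^{-1}\Sigma^\infty\US X .
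\]
For $k=1$, we have $\partial_1=\BBS$, and $P_1X$ is the space of paths between the two poles in $\Omega^\infty\Sigma^\infty\US X$.
\item The $\FS_k$-spectrum $\partial_k$ is a wedge of $(k-1)!$ spheres of dimension $1-k$ \cite{Joh95}. If $X$ is an odd sphere and $k\geq2$, then $\BD_kX$ is rationally trivial \cite{AM99}.
\end{enumerate}

For a diagram $X$, it follows that $P_1X$ has a section if and only if the Euler class of $X$ vanishes. A section of $P_{k-1}X$ lifts to $P_kX$ if and only if a natural obstruction in $\pi_{-1}\Gamma(\BD_kX)$ vanishes. The group $\pi_0\Gamma(\BD_kX)$ acts naturally on $\pi_0\Gamma(P_kX)$, and its orbits are the non-empty fibres of the map to $\pi_0\Gamma(P_{k-1}X)$.

The next lemma uses the relation between James--Hopf maps and the Taylor tower, for which compare \cite{AK98}.

\begin{lemma}\label{lem:loops}
Let $k\geq2$ with $k!$ invertible in $R$. For simply connected $R$-local based spaces $Z$, the map $\Omega P_k\Sigma Z\to\Omega P_{k-1}\Sigma Z$ has a natural section.
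\end{lemma}

\begin{proof}
The $k$-excisive approximation of $\Omega\Sigma$ is $\Omega P_k\Sigma$. The stabilized James--Hopf map $\Omega\Sigma Z\to\Omega^\infty\Sigma^\infty Z^{\wedge k}$ has a $k$-homogeneous target, so it factors through $\Omega P_k\Sigma Z$. Its restriction to the $k$th layer is given by an $\FS_k$-map from the $k$th derivative of $\Omega\Sigma$ to $\Sigma^\infty(\FS_k)_+$. Both spectra are wedges of $0$-spheres.

We identify this map on $\pi_0$ by evaluating on a wedge of $k$ spheres. By Hilton's theorem, the source is spanned by the Samelson products involving each sphere once, and the James--Hopf map takes these to the corresponding commutators in the tensor algebra. Thus we obtain the inclusion of the multilinear part of the free Lie algebra into that of the free associative algebra. This inclusion is split over $\BBZ$. By averaging, it is split as a map of $R\FS_k$-modules, and since $k!$ is invertible the splitting is realized by a map of $R$-local $\FS_k$-spectra.

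Hence $\Omega P_k\Sigma Z$ retracts naturally onto its $k$th layer. It is therefore naturally the product of this layer and $\Omega P_{k-1}\Sigma Z$.
\end{proof}

\subsection{Functors on finite sets}

Let $\Phi$ be a functor on the category of non-empty finite sets and all maps. We abbreviate $\Gamma(\Phi\circ T)$ to $\Gamma(\Phi)$ and put
\[
\Phi^+(L)=\Phi(L\sqcup\{0\}),\qquad\Phi^{++}(L)=\Phi(L\sqcup\{0,1\}).
\]
There is a natural map $\iota\colon\Phi\to\Phi^+$. There are also two natural maps $d_0,d_1\colon\Phi^+\to\Phi^{++}$, which send the new point to $0$ and to $1$, and $d_0\iota=d_1\iota$.

\begin{defn}
Write $\BBS[L]=\Sigma^\infty L_+$. A functor from non-empty finite sets to spectra is \emph{induced} if it is a retract of $L\mapsto\BBS[L]\otimes M'(L)$ for some functor $M'$.
\end{defn}

Induced functors are closed under finite sums, retracts, and smash products with arbitrary functors.

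\begin{lemma}\label{lem:descent}
If $M$ is induced, then $\iota\colon\pi_*\Gamma(M)\to\pi_*\Gamma(M^+)$ is injective, and its image consists of the classes $y$ with $d_0y=d_1y$.
\end{lemma}

\begin{proof}
We first construct a natural left inverse $\rho$ of $\iota\colon M\to M^+$. It suffices to do so for $M(L)=\BBS[L]\otimes M'(L)$. Then $M^+(L)$ is a sum of copies of $M'(L\sqcup\{0\})$ indexed by $L\sqcup\{0\}$. Let $\rho$ be zero on the copy indexed by $0$. On the copy indexed by $t\in L$, let $\rho$ be the map to the $t$th summand of $M(L)$ given by the retraction $L\sqcup\{0\}\to L$ with $0\mapsto t$. This is natural in $L$.

In particular, $\iota$ is injective. Evaluating $\rho$ at $L\sqcup\{0\}$, with $1$ as the new point, gives a map $\rho'\colon M^{++}\to M^+$. We have $\rho'd_0=\operatorname{id}$, and $\rho'd_1=\iota\rho$ by naturality. So $d_0y=d_1y$ implies $y=\iota\rho y$.
\end{proof}

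Fix $m\geq4$ and put $J(L)=(L^{*m})_R$.

\begin{lemma}\label{lem:induced}
If $k\geq2$ and $k!$ is invertible in $R$, then $\BD_kJ$ is induced.
\end{lemma}

\begin{proof}
We localize all spectra at $R$. Homotopy orbits for $\FS_k$ are then the image of the averaging idempotent $\epsilon\in R\FS_k$. We regard $\BE$ and $\BBI=\Sigma\BE$ as functors of $L$.

Consider first the summand $\Lambda^2\BBI$ of $\BBI\otimes\BBI$ on which the transposition acts as $-1$. It is equivalent to $\Sigma^2\Sym^2\BE$. The projection $L\times L\to L$ onto the first factor gives a sequence
\[
\Sym^2\BE(L)\longrightarrow\Sym^2\BBS[L]\longrightarrow\BBS[L]
\]
with a natural nullhomotopy of the composite. It is a fibre sequence, because all terms are connective with homology concentrated in degree zero, where the sequence is short exact. The diagonal of $L$ splits it. So $\Sym^2\BE(L)$ is naturally a retract of $\BBS[L]\otimes\BBS[L]$, and $\Lambda^2\BBI$ is induced.

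Now write $\BBI^{\otimes k}=\Sym^k\BBI\oplus C$, where $C$ is the image of $1-\epsilon$. The element $1-\epsilon$ lies in the left ideal generated by the elements $1-s$, for $s$ a transposition. Hence $C$ is a retract of a finite sum of copies of $\Lambda^2\BBI\otimes\BBI^{\otimes(k-2)}$, and so $C$ is induced.

We have $\BE(J)\simeq\Sigma^{-1}\BBI^{\otimes m}$. By (G2), $\BD_kJ$ is the image of $\epsilon$, for the diagonal action, on
\[
\partial_k\otimes(\BBS^{-1})^{\otimes k}\otimes(\Sym^k\BBI\oplus C)^{\otimes m}.
\]
Expand the last factor. Every term that contains $C$ is induced. The remaining term contributes
\[
(\partial_k\otimes(\BBS^{-1})^{\otimes k})_{h\FS_k}\otimes(\Sym^k\BBI)^{\otimes m}.
\]
Up to a shift, the homology of the first factor is the sign-isotypic part of $H_*(\partial_k;R)$. This is a free $R$-module, and it vanishes by the statement on odd spheres in (G3).
\end{proof}

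\subsection{Null sections}

Let $\Phi$ be $J$ or $P_kJ$. Since $\Phi(\{0\})$ is contractible, $\Phi^+$ has a natural base point, which gives a class $*\in\pi_0\Gamma(\Phi^+)$. Since $\Phi(\{0,1\})$ is connected, $d_0*=d_1*$. We denote this class by $*$ as well.

\begin{defn}
A class $x\in\pi_0\Gamma(\Phi)$ is \emph{null} if $\iota x=*$. We write $\Null(\Phi)$ for the set of null classes.
\end{defn}

One additional join factor makes every section null. Indeed, put $J_-(L)=(L^{*(m-1)})_R$, mapping to $J(L)$ through the first $m-1$ factors.

\begin{lemma}\label{lem:null}
The maps $\pi_0\Gamma(J_-)\to\pi_0\Gamma(J)$ and $\pi_0\Gamma(P_1J_-)\to\pi_0\Gamma(P_1J)$ take values in the null classes.
\end{lemma}

\begin{proof}
The inclusion of $L^{*(m-1)}$ in $(L\sqcup\{0\})^{*m}$ factors naturally through the contractible space $L^{*(m-1)}*\{0\}$, whose cone point represents $*$.
\end{proof}

\begin{prop}\label{prop:lifting}
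Suppose that $k!$ is invertible in $R$ and $(k+1)(m-2)\geq2n$, for some $k\geq1$. Then $\Null(J)\to\Null(P_1J)$ is bijective.
\end{prop}

\begin{proof}
By (G1), the map $J\to P_kJ$ is objectwise $(2n+1)$-connected, and so is $J^+\to(P_kJ)^+$. Hence $\Null(J)\to\Null(P_kJ)$ is bijective. We show that $\Null(P_jJ)\to\Null(P_{j-1}J)$ is bijective for $2\leq j\leq k$. Put $M=\BD_jJ$, which is induced by Lemma~\ref{lem:induced}.

For a based set $L$ there is a natural equivalence $L^{*m}\simeq\Sigma^{m-1}L^{\wedge m}$. So Lemma~\ref{lem:loops} applies to $J^+$ and $J^{++}$, with base point $0$. It shows that the connecting map
\[
\pi_1\bigl(\Gamma((P_{j-1}J)^+),*\bigr)\longrightarrow\pi_0\Gamma(M^+)
\]
is zero, and likewise for $J^{++}$. In other words, $*$ has trivial stabilizer in $\pi_0\Gamma(M^+)$ and in $\pi_0\Gamma(M^{++})$.

Let $x\in\Null(P_{j-1}J)$. The obstruction to lifting $x$ lies in $\pi_{-1}\Gamma(M)$. Its image under $\iota$ is the obstruction to lifting $*$, which is zero. By Lemma~\ref{lem:descent}, $x$ has a lift $x'$. As $x$ is null, $\iota x'=y\cdot*$ for some $y\in\pi_0\Gamma(M^+)$. Then
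\[
(d_0y)\cdot*=d_0\iota x'=d_1\iota x'=(d_1y)\cdot*,
\]
so $d_0y=d_1y$. By Lemma~\ref{lem:descent}, $y=\iota z$ for some $z\in\pi_0\Gamma(M)$, and $(-z)\cdot x'$ is a null lift of $x$.

Finally, if $x'$ and $z\cdot x'$ are both null, then $\iota z$ fixes $*$. So $\iota z=0$, and $z=0$.
\end{proof}

\section{The exact value of the complexity}\label{sec:exact}

Proposition~\ref{prop:lifting} will be used at the dominant prime and rationally. At the other primes there is room to spare, and the following cruder estimate suffices.

\begin{lemma}\label{lem:doubling}
Let $s\geq3$ and $j\geq1$, and suppose that $e^s$ vanishes after localization at $R$. If $2^j(s-1)\geq n+s$, then $(T^{*js})_R$ has a section.
\end{lemma}

\begin{proof}
We construct diagrams $Y_i$ of $c_i$-connected spaces, with maps $Y_i\to(T^{*is})_R$ for $i\geq1$. Start with $Y_0=\emptyset$ and $c_0=-2$. Given $Y_i$, the diagram $X=(Y_i*T^{*s})_R$ is $(c_i+s)$-connected and maps to $(T^{*(i+1)s})_R$. Its Euler class has the factor $e^s$, so $P_1X$ has a section. Let $Y_{i+1}$ be the homotopy fibre of $X\to P_1X$ over this section. By (G1) we may take $c_{i+1}=2(c_i+s)$. Thus $c_j=2^{j+1}(s-1)-2s\geq2n$, and $Y_j$ has a section.
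\end{proof}

\begin{theorem}\label{thm:exact}
Let $q$ be a power of a prime $p$, and let $n=qr$, where
\[
4\leq r<p/2\qquad\text{and}\qquad r\log_2(4q)\leq q.
\]
Then $\tau_1(n)=q$ and $g_1(n)=q+1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lower} and Lemma~\ref{lem:algorithms} we have $q\leq g_1(n)-1\leq\tau_1(n)$. Put $m=q+1$. By Lemma~\ref{lem:cover}, it remains to show that $T^{*m}$ has a section for every $\eta>0$. This is a diagram of simply connected spaces, so it is the homotopy pullback of
\[
(T^{*m})_{\BBZ_{(p)}}\longrightarrow(T^{*m})_\BBQ\longleftarrow(T^{*m})_{\BBZ[1/p]}.
\]
We find null sections of the outer terms and show that they agree in the middle.

Let $R=\BBZ_{(p)}$. By Lucas' theorem $\binom nq$ is prime to $p$, so $e^q$ vanishes at $R$ by Lemma~\ref{lem:transfer}. Hence $P_1J_-$ has a section. Its image in $\pi_0\Gamma(P_1J)$ is null by Lemma~\ref{lem:null}. We have
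\[
2n=2rq\leq(p-1)q\leq p(q-1),
\]
so Proposition~\ref{prop:lifting} applies with $k=p-1$. It lifts this image to a null section $x$ of $(T^{*m})_{\BBZ_{(p)}}$.

Let $R=\BBZ[1/p]$. For a prime $\ell\neq p$, let $s$ be the largest power of $\ell$ dividing $n$, possibly $s=1$. Then $s\leq r$, and $\binom ns$ is prime to $\ell$. By Lemma~\ref{lem:transfer}, the order of $e^r$ is finite and prime to every $\ell\neq p$, so $e^r$ vanishes at $R$. For $j=\lceil\log_2(2q)\rceil$ we have
\[
2^j(r-1)\geq2q(r-1)\geq qr+r\qquad\text{and}\qquad jr\leq r\log_2(4q)\leq q .
\]
By Lemma~\ref{lem:doubling} with $s=r$, the diagram $(T^{*q})_R$ has a section. Its image $x'$ is a null section of $(T^{*m})_{\BBZ[1/p]}$, by Lemma~\ref{lem:null}.

Let $R=\BBQ$. The images of $x$ and $x'$ in $\pi_0\Gamma(P_1J)$ both come from $\pi_0\Gamma(P_1J_-)$. So they differ by the action of a class in the image of
\[
\pi_0\Gamma(\BD_1J_-)\longrightarrow\pi_0\Gamma(\BD_1J).
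\]
This map is induced by $1\otimes e\colon\Sigma^{-1}\BBI^{\otimes q}\to\Sigma^{-1}\BBI^{\otimes(q+1)}$. It is rationally zero, as $ne=0$ by Lemma~\ref{lem:transfer}. Thus the rationalizations of $x$ and $x'$ are null classes with the same image in $\pi_0\Gamma(P_1J)$. They are equal by Proposition~\ref{prop:lifting}, applied with $k$ large. Hence $x$ and $x'$ glue to a section of $T^{*m}$.
\end{proof}

For example, $\tau_1(4p)=p$ for every prime $p\geq29$.

\begin{corollary}\label{cor:density}
\begin{enumerate}[(1)]
\item The integers $n$ with $\tau_1(n)=q(n)-1$ have natural density zero.
\item We have $\tau_1(n)=q(n)$ on a set of integers of natural density $\log2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lower}, an integer as in (1) either is at most three times its divisor $q(n)$, or has $q(n)$ equal to a power of $2$. The integers of the first kind have density zero, as the prime powers do. For each $a$, all but finitely many integers of the second kind are divisible by $2^a$, so they have density zero too.

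Let $1/2\leq\theta<1$. An integer $n$ has at most one prime factor greater than $n^\theta$, and by Mertens' theorem those that have one form a set of density $\log(1/\theta)$. If $\theta>1/2$, then every sufficiently large such $n$ satisfies the hypotheses of Theorem~\ref{thm:exact} with $q=p$, unless $n\in\{p,2p,3p\}$. Conversely, the hypotheses with $q=p$ force $p>n^{1/2}$. Letting $\theta$ tend to $1/2$ gives (2).
\end{proof}

\begin{remark}\label{rem:open}
We have not decided whether \eqref{eq:vassiliev} is sharp when $n=2q(n)$ or $n=3q(n)$, where Proposition~\ref{prop:squarezero} does not apply, or when $q(n)<n$ is a power of $2$, where Lemma~\ref{lem:cable} does not apply. Nor do we know whether $\tau_1(n)=q(n)$ for almost all $n$. If $n/q(n)$ is large compared with the prime $p$ dividing $q(n)$, then the $p$th layer of the Goodwillie tower enters, and Lemmas~\ref{lem:loops} and~\ref{lem:induced} say nothing about it.
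\end{remark}

\begin{thebibliography}{99}

\bibitem{Aro05} G.~Arone, \emph{A note on the homology of $\Sigma_n$, the Schwartz genus, and solving polynomial equations}, arXiv:math/0505388.

\bibitem{AK98} G.~Arone and M.~Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, Fields Inst. Commun. \textbf{19} (1998), 1--30.

\bibitem{AM99} G.~Arone and M.~Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. \textbf{135} (1999), 743--788.

\bibitem{BZ14} P.~V.~M.~Blagojevi\'c and G.~M.~Ziegler, \emph{Convex equipartitions via equivariant obstruction theory}, Israel J. Math. \textbf{200} (2014), 49--77.

\bibitem{Bri73} E.~Brieskorn, \emph{Sur les groupes de tresses [d'apr\`es V.~I.~Arnol'd]}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. \textbf{317}, Springer, 1973, 21--44.

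\bibitem{DPS04} C.~De Concini, C.~Procesi and M.~Salvetti, \emph{On the equation of degree 6}, Comment. Math. Helv. \textbf{79} (2004), 605--617.

\bibitem{DPR} J.~M.~Douglass, G.~Pfeiffer and G.~R\"ohrle, \emph{Invariants and semi-invariants in the cohomology of the complement of a reflection arrangement}, Math. Ann. (2025).

\bibitem{GRS25} L.~Giordani, G.~R\"ohrle and J.~Schmitt, \emph{Invariants in the cohomology of the complement of quaternionic reflection arrangements}, arXiv preprint, October 2025.

\bibitem{Goo03} T.~G.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. \textbf{7} (2003), 645--711.

\bibitem{Joh95} B.~Johnson, \emph{The derivatives of homotopy theory}, Trans. Amer. Math. Soc. \textbf{347} (1995), 1295--1321.

\bibitem{KW07} J.~R.~Klein and E.~B.~Williams, \emph{Homotopical intersection theory I}, Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem{Lur17} J.~Lurie, \emph{Higher Algebra}, 2017.

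\bibitem{OT92} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem{Oza87} M.~\"Ozaydin, \emph{Equivariant maps for the symmetric group}, preprint, 1987.

\bibitem{Sch66} A.~S.~Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Sma87} S.~Smale, \emph{On the topology of algorithms, I}, J. Complexity \textbf{3} (1987), 81--89.

\bibitem{Vas88} V.~A.~Vassiliev, \emph{Braid group cohomologies and algorithm complexity}, Funct. Anal. Appl. \textbf{22} (1988), 182--190.

\bibitem{Vas92} V.~A.~Vassiliev, \emph{Complements of Discriminants of Smooth Maps: Topology and Applications}, Transl. Math. Monogr. \textbf{98}, Amer. Math. Soc., 1992.

\bibitem{Gen26a} \emph{The Vassiliev--Karasev lower bound for the Schwarz genus of configuration spaces is sharp}, arXiv:2612.29248.

\bibitem{Gen26b} \emph{The exact Schwarz genus and homological genus of the braid covering}, arXiv:2612.34510.

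\end{thebibliography}

\end{document}
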